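\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Semiconvex sets with few sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
If the gaps between neighbouring elements of a finite set $A$ of reals are all different, then $|A+A|\geq c|A|^{3/2}$. Ruzsa and Solymosi constructed such sets with $|A+A|=O(|A|^{1.886})$. We lower the exponent of the construction to $11/7=1.5714\ldots$, so our sets have fewer sums than any convex set of the same size. We also show that the exponent $3/2$ is attained if an arbitrarily small fixed proportion of the pairs may be ignored, and that any improvement of the exponent in the lower bound would improve the Freiman--Pigarev inequality.
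\end{abstract}

\section{Introduction}

For finite subsets $A$ and $B$ of an abelian group we write
\[
A\pm B=\{a\pm b: a\in A,\ b\in B\}.
\]
A set of reals $A=\{a_1<a_2<\dots<a_n\}$ is \emph{convex} if the numbers $a_{i+1}-a_i$ are strictly increasing. If these numbers are merely pairwise different, then $A$ has \emph{distinct consecutive differences}, and for short we call it \emph{semiconvex}.

Hegyv\'ari \cite{HE} gave the first superlinear lower bound on the sumset of a convex set, and Elekes, Nathanson and Ruzsa \cite{ENR} reached the exponent $3/2$. Ruzsa, Shakan, Solymosi and Szemer\'edi showed that semiconvexity is enough for this.

\begin{theorem}[\cite{RSSS}]\label{lower}
There is an absolute constant $c>0$ such that
\[
|A+B|\geq c|A||B|^{1/2}
\]
for every semiconvex set $A$ and every finite set $B$ of reals.
\end{theorem}

For general $B$ this is best possible \cite{RSSS}, even if $B$ is semiconvex too \cite{RS}. The case $B=A$ is open, and we consider three questions about it. The first was asked in both \cite{RSSS} and \cite{RS}.

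\begin{enumerate}
\item How small can $A+A$ be for a semiconvex set $A$?
\item Do the known lower bounds on $|A+A|$ for convex sets hold for semiconvex sets?
\item What would it take to raise the exponent $3/2$ given by Theorem \ref{lower}?
\end{enumerate}

Here is what was known, and what we add.

\begin{enumerate}
\item Ruzsa and Solymosi \cite{RS} found semiconvex sets with $|A+A|=O(|A|^{1.8859\ldots})$, and we know of no later improvement. We construct semiconvex sets of every large size with
\[
|A+A|\leq |A|^{11/7}
\]
(Theorem \ref{main}). The true exponent thus lies between $1.5$ and $1.5715$. We do not determine it.
\item They do not. Schoen and Shkredov \cite{SchSh} proved the exponent $14/9$ for convex sets, and Rudnev and Stevens \cite{RuSt} proved $|A+A|\geq|A|^{30/19-o(1)}$; see \cite{CDW} for more recent work. Since $11/7<30/19$, the Rudnev--Stevens bound fails for semiconvex sets.
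\item The argument would have to be sensitive to a small proportion of the pairs: there are semiconvex sets in which all but $\varepsilon|A|^2$ pairs have their sum in a set of size $O_\varepsilon(|A|^{3/2})$ (Theorem \ref{most}). It would also lower the exponent in the inequality $|S-S|\leq|S+S|^{4/3}$ of Freiman and Pigarev \cite{FP} (Corollary \ref{barrier}).
\end{enumerate}

Like Ruzsa and Solymosi, we start from a set $S$ with many differences and few sums, and we use Cartesian powers. They put a sequence of elements of $S$ into increasing order by attaching to each term its position, which multiplies the bound on the sumset by about $|A|$. The main new point is that the position can be a linear function of the element. The sum of two positions is then determined by the sum of the two elements, and this factor disappears.

The set $S$ is a variant of the lattice simplex of Hennecart, Robert and Yudin \cite{HRY}. Random subsets of Cartesian powers were used to compare sums and differences by Ruzsa \cite{Ru} and by Cutler, Pebody and Sarkar \cite{CPS}. Selecting by a random linear map and then discarding collisions is in the spirit of Coppersmith and Winograd \cite{CW}.

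\section{Upper bounds using ladders}

Let $m(n)$ be the least value of $|A+A|$ over semiconvex sets of $n$ integers, and put
\[
\gamma=\limsup_{n\to\infty}\frac{\log m(n)}{\log n}.
\]
By Theorem \ref{lower}, $\gamma\geq 3/2$. An initial segment of a semiconvex set is semiconvex, so $m(n)$ is nondecreasing. All logarithms are natural.

It is enough to build our sets in $\Z^k$ with the lexicographic order. Indeed, given a finite $A\subset\Z^k$ and a large enough integer $b$, the linear map $x\mapsto\sum_j x_jb^{k-j}$ preserves the order on $A$ and is injective on $A+A$ and on $A-A$.

\subsection{From a ladder to a semiconvex set}

We first show that only every second consecutive difference needs attention.

\begin{definition}
Let $J$ be a set of $N$ integers, and let $f,g:J\to\Z^d$ be maps such that $g-f$ is injective. The set
\[
L=\{(i,f(i)):i\in J\}\cup\{(i,g(i)):i\in J\}\subset\Z\times\Z^d
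\]
is called a ladder with $N$ rungs.
\end{definition}

\begin{lemma}\label{power}
Let $L$ be a ladder with $N\geq2$ rungs. For every $r\geq 1$ there is a semiconvex set $A$ of integers with
\[
|A|=2N^r\quad\text{and}\quad |A+A|\leq(2N+1)|L+L|^r.
\]
Consequently $\gamma\leq\log|L+L|/\log N$.
\end{lemma}

\begin{proof}
Order $J^r$ lexicographically. For $I=(i_1,\dots,i_r)\in J^r$ write $f(I)=(f(i_1),\dots,f(i_r))$, and similarly for $g$. If $I$ is not the last element, let $I^+$ be its successor and let $k$ be the last position with $i_k\neq\max J$. Thus $k$ is the first position in which $I$ and $I^+$ differ. Let $\tau(I)\in\{1,\dots,N-1\}$ be the rank of $i_k$ in $J$. For the last element put $\tau(I)=N$.

Let $A\subset\Z^r\times\Z\times\Z^{dr}$ consist of the points
\[
u_I=(I,0,f(I)),\qquad v_I=(I,\tau(I),g(I))\qquad(I\in J^r).
\]
We have $u_I<v_I<u_{I^+}$, so the consecutive differences are of two kinds:
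\begin{align*}
v_I-u_I&=\bigl(0,\ \tau(I),\ g(I)-f(I)\bigr),\\
u_{I^+}-v_I&=\bigl(I^+-I,\ -\tau(I),\ f(I^+)-g(I)\bigr).
\end{align*}
The first block tells the two kinds apart. A difference of the first kind determines $I$, because $g-f$ is injective.

From a difference of the second kind we read off $k$ as the first nonzero position of $I^+-I$. This gives $i_j=\max J$ for $j>k$, and $\tau(I)$ gives $i_k$. For $j<k$ the $j$-th component of the last block is $f(i_j)-g(i_j)$, which gives $i_j$. So $I$ is again determined, and $A$ is semiconvex.

An element of $A+A$ is specified by its middle coordinate, which lies in $\{0,\dots,2N\}$, and by $r$ elements of $L+L$. This proves the bound on $|A+A|$. The bound on $\gamma$ follows since $m(n)$ is nondecreasing and the sizes $2N^r$ have bounded consecutive ratios.
\end{proof}

\subsection{Finding a ladder by a random linear map}

The rungs will be chosen from a given family $\Gamma$ of pairs.

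\begin{lemma}\label{hash}
Let $S\subset\{0,\dots,K-1\}^d$, and let $\Gamma$ be a nonempty set of pairs $(x,y)\in S\times S$ with $x\neq y$. Let $p>2K$ be a prime and $1\leq\ell\leq p/2$ an integer. Suppose that
\begin{enumerate}
\item[(a)] $|\Gamma|\leq p^2$;
\item[(b)] for each $(\alpha,\beta)\in\F_p^2\setminus\{(0,0)\}$, the map $(x,y)\mapsto\alpha x+\beta y\in\F_p^d$ takes no value more than $p$ times on $\Gamma$;
\item[(c)] the map $(x,y)\mapsto x-y$ takes no value more than $p/\ell$ times on $\Gamma$.
\end{enumerate}
Put $C=2+K^2+(2K)^6$. Then there is a ladder $L$ with $N$ rungs such that
\[
\frac{\ell|\Gamma|}{2Cp^2}\leq N\leq\ell
\qquad\text{and}\qquad
|L+L|\leq 4CN\,\frac{p|S+S|}{|\Gamma|}.
\]
\end{lemma}

\begin{proof}
Reduction modulo $p$ embeds $S$ in $\F_p^d$. Let $\pi(x)=\lambda\cdot x+\lambda_0$, with $(\lambda,\lambda_0)$ uniformly random in $\F_p^d\times\F_p$. The values of $\pi$ at affinely independent points are independent and uniform. We identify $\F_p$ with $\{0,\dots,p-1\}$.

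Call $(x,y)\in\Gamma$ \emph{selected} if $\pi(x)=\pi(y)\in\{0,\dots,\ell-1\}$, and call the common value its \emph{level}. Each pair is selected with probability $\ell/p^2$. Two selected pairs \emph{clash} if they have the same level or the same difference. In particular a selected pair clashes with itself.

Fix $(x,y)\in\Gamma$ and condition on its being selected. We claim that the expected number of pairs $(x',y')$ clashing with it is at most $C$. We first count the pairs of the same level, according to the dimension of the affine span of $x,y,x',y'$ over $\F_p$.
\begin{itemize}
\item Dimension 1. Some coordinate is injective on the line through $x$ and $y$, so this line contains at most $K$ points of $S$. There are at most $K^2$ such pairs.
\item Dimension 2. The $d\times3$ matrix with columns $x'-x$, $y'-x$, $y-x$ has rank 2. So up to a scalar there is exactly one nontrivial relation
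\[
\alpha(x'-x)+\beta(y'-x)+\delta(y-x)=0,
\]
and $(\alpha,\beta)\neq(0,0)$ since $x\neq y$. The relation is determined by two independent rows of the matrix. The entries are reductions of integers in $(-K,K)$, so at most $(2K)^6$ relations can occur. Each fixes the value of $\alpha x'+\beta y'$, and by (b) it holds for at most $p$ pairs. Each of these pairs is selected at the level of $(x,y)$ with probability $1/p$. The contribution is at most $(2K)^6$.
\item Dimension 3. The probability is now $1/p^2$, and by (a) the contribution is at most 1.
\end{itemize}
Next suppose that $x'-y'=x-y$. If $x'$ is on the line through $x$ and $y$, then so is $y'$, and the pair has been counted. Otherwise $\pi(x')$ is uniform, and the pair is selected with probability $\ell/p$. By (c) these pairs contribute at most 1. The claim follows.

Let $N$ be the largest size of a family of selected pairs in which no two different members clash. Clearly $N\leq\ell$. If $c(e)$ is the number of pairs clashing with a selected pair $e$, then $N\geq\sum_e1/c(e)$. (This is the Caro--Wei bound: order the selected pairs at random, and keep those that come first among the pairs they clash with.) By the claim and Jensen's inequality,
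\[
\E N\geq N_0:=\frac{\ell|\Gamma|}{Cp^2}.
\]

The points $(\pi(x),x)$ and $(\pi(y),y)$, with $(x,y)$ running over a largest family, form a ladder $L\subset\Z\times\Z^d$ with $N$ rungs. If $(j,s)\in L+L$, then
\[
s\in S+S,\qquad 0\leq j\leq2\ell-2<p,\qquad j\equiv\lambda\cdot s+2\lambda_0\pmod p.
\]
So $s$ determines $j$, and $|L+L|$ is at most the number $W$ of $s\in S+S$ for which $\lambda\cdot s+2\lambda_0\in\{0,\dots,2\ell-2\}$. As $p$ is odd,
\[
\E W\leq W_0:=\frac{2\ell|S+S|}{p}.
\]
Hence $\E(2N/N_0-W/W_0)\geq1$, and for some $\pi$ we have $2N/N_0\geq1+W/W_0$. This gives both $N\geq N_0/2$ and $W\leq 2NW_0/N_0$, as required.
\end{proof}

The two lemmas already tie our problem to the comparison of sums and differences.

\begin{corollary}\label{barrier}
Every finite set $S$ of integers satisfies
\[
|S-S|\leq|S+S|^{1+1/(2\gamma)}.
\]
\end{corollary}

With $\gamma\geq3/2$ this is the Freiman--Pigarev inequality, and $\gamma>3/2$ would improve its exponent.

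\begin{proof}
We may assume that $|S|\geq2$ and $S\subset\{0,\dots,K-1\}$. For large $d$ apply Lemma \ref{hash} to $S^d$, with one pair in $\Gamma$ for each nonzero difference, a prime $|S|^d<p\leq2|S|^d$, and $\ell=(p-1)/2$. Conditions (a) and (c) are clear. In (b), once $\alpha x+\beta y$ is fixed, one of $x,y$ determines the other, so there are at most $|S|^d$ pairs. We obtain ladders with
\[
N\geq c_1\left(\frac{|S-S|}{|S|}\right)^d,\qquad
\frac{|L+L|}{N}\leq c_2\left(\frac{|S||S+S|}{|S-S|}\right)^d,
\]
where $c_1,c_2>0$ do not depend on $d$. Letting $d\to\infty$ in Lemma \ref{power} gives $|S-S|/|S|\leq|S+S|^{1/\gamma}$. Now multiply by Ruzsa's triangle inequality $|S||S-S|\leq|S+S|^2$ and take square roots.
\end{proof}

\subsection{A bound in terms of entropy}

Lemma \ref{hash} is most efficient when $p$ is about $|\Gamma|^{1/2}$. We can make this choice if the coordinates of the pairs in $\Gamma$ follow a suitable distribution. Below, $H$ denotes Shannon entropy.

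\begin{theorem}\label{entropy}
Let $M$ be a set of nonnegative integers closed under addition, let $0<t<1$, and put $F(t)=\sum_{j\in M}t^j$. Let $(X,Y)$ be a random pair taking finitely many values in $M\times M$, with the same distribution as $(Y,X)$. Put
\[
h=H(X-Y),\qquad \eta=H(X,Y)-h,\qquad
\sigma=\log F(t)+\E(X+Y)\log\frac1t.
\]
If $h>\eta$ and $H(X+Y)>(h+\eta)/2$, then
\[
\gamma\leq\frac{2(\sigma-\eta)}{h-\eta}.
\]
\end{theorem}

\begin{proof}
By continuity we may assume that all probabilities are rational. Fix $K$ larger than every value of $X$, and let $d$ tend to infinity through multiples of a common denominator of the probabilities. Let $\Gamma$ be the set of pairs $(x,y)\in M^d\times M^d$ in which each $(a,b)$ occurs as $(x_j,y_j)$ for exactly $d\Pr(X=a,Y=b)$ indices $j$. Since $h>0$, all these pairs have $x\neq y$.

The size of $\Gamma$ is a multinomial coefficient, and the standard entropy estimate gives
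\begin{equation}\label{size}
e^{(h+\eta)d-o(d)}\leq|\Gamma|\leq e^{(h+\eta)d}.
\end{equation}
If a function $\phi(a,b)$ is applied coordinatewise to the pairs in $\Gamma$, then the size of each nonempty fibre is a product of multinomial coefficients, one for each value of $\phi$. By the same estimate it is at most
\begin{equation}\label{fibre}
\exp\bigl(d\,(H(X,Y)-H(\phi(X,Y)))\bigr).
\end{equation}

Let $S$ be the set of vectors occurring in the pairs of $\Gamma$. They all have coordinate sum $d\,\E X=d\,\E Y$. So every element of $S+S$ lies in $M^d$ and has coordinate sum $d\,\E(X+Y)$. Expanding $F(t)^d$ we get $|S+S|\,t^{d\,\E(X+Y)}\leq F(t)^d$, that is,
\begin{equation}\label{sums}
|S+S|\leq e^{\sigma d}.
\end{equation}

Choose a prime $p$ with $e^{(h+\eta)d/2}\leq p\leq2e^{(h+\eta)d/2}$, and put
\[
\ell=\lfloor pe^{-\eta d}/2\rfloor=e^{(h-\eta)d/2+O(1)}.
\]
For large $d$ we have $p>2K$ and $1\leq\ell\leq p/2$. Condition (a) of Lemma \ref{hash} follows from (\ref{size}), and (c) follows from (\ref{fibre}) with $\phi(a,b)=a-b$. By (\ref{fibre}), condition (b) holds provided that
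\[
H(\alpha X+\beta Y\bmod p)\geq\tfrac12H(X,Y)=\tfrac12(h+\eta)
\]
for all nonzero $(\alpha,\beta)\in\F_p^2$. If $\alpha=\pm\beta$, the left side equals $H(X\pm Y)$ because $p>2K$, and the inequality holds by assumption. Otherwise the residues of $\alpha X+\beta Y$ and $\beta X+\alpha Y$ together determine $(X,Y)$. By symmetry they have the same entropy, so each has entropy at least $H(X,Y)/2$.

Lemma \ref{hash}, together with (\ref{size}) and (\ref{sums}), now gives a ladder with
\[
N=e^{(h-\eta)d/2+o(d)},\qquad
|L+L|\leq Ne^{\sigma d-(h+\eta)d/2+o(d)}=e^{(\sigma-\eta)d+o(d)}.
\]
Lemma \ref{power} completes the proof.
\end{proof}

\section{Constructions}

\subsection{Semiconvex sets with at most $|A|^{11/7}$ sums}

We begin with a choice that needs almost no computation. Let $M$ consist of all nonnegative integers and let $t=1/2$. Let $Z$ be a random integer with $\Pr(Z=z)$ proportional to $(\sqrt2-1)^{|z|}$, and put $X=\max(Z,0)$ and $Y=\max(-Z,0)$. Then $\E|Z|=1$, and
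\[
h=2\log(1+\sqrt2),\quad\eta=0,\quad\sigma=2\log2,\quad H(X+Y)\geq h-\log2>h/2.
\]
Conditioning on $|Z|\leq R$ and letting $R\to\infty$, we get from Theorem \ref{entropy} that
\[
\gamma\leq\frac{2\log2}{\log(1+\sqrt2)}=1.5728\ldots.
\]
This choice corresponds to the simplex of \cite{HRY}, and it is already enough for Question 2.

Two changes give a little more. We take the coordinates from the semigroup generated by 4 and 5, and we allow a difference to be represented by several pairs, so that $\eta>0$. (We recall digits from numerical semigroups being used in informal work on the related sum-difference problem of \cite{GHR}, and claim no priority for that idea.)

\begin{theorem}\label{main}
For every sufficiently large $n$ there is a set $A$ of $n$ integers with distinct consecutive differences such that
\[
|A+A|\leq n^{11/7}.
\]
\end{theorem}

\begin{proof}
We show that $\gamma<11/7$. Let
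\[
M=\{0,4,5,8,9,10\}\cup\{12,13,14,\dots\}.
\]
This set is closed under addition, and
\[
F(t)=1+t^4+t^5+t^8+t^9+t^{10}+\frac{t^{12}}{1-t}.
\]
We write every integer $z$ as $x_z-y_z$ with $x_z,y_z\in M$, and put $w_z=x_z+y_z$. For $z\in M$ take $(x_z,y_z)=(z,0)$. For the six positive integers outside $M$ use the following table.
\[
\begin{array}{c|cccccc}
z&1&2&3&6&7&11\\ \hline
x_z&5&10&8&10&12&15\\
y_z&4&8&5&4&5&4\\
w_z&9&18&13&14&17&19
\end{array}
\]
For $z<0$ take $(x_z,y_z)=(y_{-z},x_{-z})$. The last row of the table has no repetitions, so the map $z\mapsto w_z$ takes each value at most four times. Its generating function is
\[
D(\rho)=\sum_{z\in\Z}\rho^{w_z}
=2F(\rho)-1+2(\rho^9+\rho^{13}+\rho^{14}+\rho^{17}+\rho^{18}+\rho^{19}).
\]

Take $\rho=0.82$, and let $\Pr(Z=z)=\rho^{w_z}/D(\rho)$. Direct evaluation gives $D(\rho)=5.47346\ldots$ and $\rho D'(\rho)=43.1413\ldots$, whence $\E w_Z=\rho D'(\rho)/D(\rho)=7.88189\ldots$ and
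\[
H(Z)=\log D(\rho)+\E w_Z\log\frac1\rho=3.26408\ldots.
\]
Now replace $Z$ by its conditioning on $|Z|\leq R$, with $R$ so large that we still have
\[
\E w_Z<7.882\qquad\text{and}\qquad H(Z)>3.264.
\]

Let $U$ be independent of $Z$ and take the values $0,4,5$ with probabilities $0.9963$, $0.003$, $0.0007$. Then $\E U=0.0155$ and $H(U)=0.0262\ldots$. Define
\[
X=x_Z+U,\qquad Y=y_Z+U.
\]
This pair takes finitely many values in $M\times M$, and its distribution is symmetric. We have $X-Y=Z$, and $(X,Y)$ determines $(Z,U)$. Therefore
\[
h=H(Z)>3.264,\qquad 0.026<\eta=H(U)<0.027,\qquad \E(X+Y)<7.913.
\]
In particular $h-\eta>2\log4$, and so
\[
H(X+Y)\geq H(X+Y\mid U)=H(w_Z)\geq h-\log4>\frac{h+\eta}2.
\]
Thus Theorem \ref{entropy} applies. With $t=0.855$ we have $F(t)=3.78233\ldots$, and
\[
\sigma<1.33036+7.913\cdot0.156654<2.57.
\]
The function $(2.57-\eta)/(3.264-\eta)$ is decreasing in $\eta$, so
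\[
\gamma\leq\frac{2(2.57-0.026)}{3.264-0.026}=\frac{2544}{1619}<\frac{11}7.
\]
The last inequality reads $17808<17809$.
\end{proof}

There is no reason to think that this choice of $M$ and of the distribution is optimal.

\subsection{The exponent $3/2$ for almost all pairs}

Ruzsa and Solymosi \cite[Section 3.1]{RS} used four pairwise coprime moduli to build two semiconvex sets $A,B$ of about the same size with $|A+B|=O(|A|^{3/2})$. We extend their idea to many sets, and place these one after another.

\begin{theorem}\label{most}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. There are arbitrarily large semiconvex sets $A$, and sets $T$ with $|T|\leq C_\varepsilon|A|^{3/2}$, such that $a+b\in T$ for all but at most $\varepsilon|A|^2$ pairs $(a,b)\in A\times A$.
\end{theorem}

\begin{proof}
Fix an integer $k\geq\max(2,1/\varepsilon)$, and put $\Omega=\{0,1\}^k$ and $r=2^k$. For large $q$ choose distinct primes $q_\omega\in[q,2q]$, $\omega\in\Omega$, and let $Q$ be their product. For $1\leq\alpha\leq k$, $0\leq i<Q$ and $e\in\{0,1\}$, define $f_{\alpha,e}(i)\in\Z^\Omega$ as follows. Its coordinate $\omega$ is the least nonnegative residue of $i$ modulo $q_\omega$ if $\omega_\alpha=e$, and is 0 otherwise. Let $A$ consist of the $2kQ$ points
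\[
a(\alpha,i,e)=\bigl(\alpha,\ i,\ e\alpha,\ f_{\alpha,e}(i)\bigr).
\]
Their lexicographic order is that of the triples $(\alpha,i,e)$.

A consecutive difference begins with $(0,0,\alpha)$, $(0,1,-\alpha)$ or $(1,1-Q,-\alpha)$. The third form occurs at most once for each $\alpha$. In the first two cases the remaining block is
\[
f_{\alpha,1}(i)-f_{\alpha,0}(i)\qquad\text{or}\qquad f_{\alpha,0}(i+1)-f_{\alpha,1}(i),
\]
respectively. The two terms use complementary sets of coordinates, so the block determines $i$ modulo every $q_\omega$, and hence determines $i$. Thus $A$ is semiconvex.

Let $T$ be the set of sums $a(\alpha,i,e)+a(\beta,j,e')$ with $\alpha\neq\beta$. This leaves out a proportion $1/k$ of the pairs. Fix $\alpha,\beta,e,e'$ and $i+j$, for which there are at most $8k^2Q$ choices. For exactly $r/2$ of the $\omega\in\Omega$, just one of $\omega_\alpha=e$ and $\omega_\beta=e'$ holds. Each such coordinate of the sum has at most $2q$ possible values. If neither holds, the coordinate is 0. If both hold, it lies in $[0,2q_\omega)$ and is congruent to $i+j$ modulo $q_\omega$, so it has at most two possible values. Hence
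\[
|T|\leq8k^2Q\cdot2^rq^{r/2}\leq2^{r+3}k^2Q^{3/2}.\qedhere
\]
\end{proof}

\end{document}
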